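\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\bS}{\mathbf S}
\newcommand{\bX}{\mathbf X}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\MCG}{MCG^{gr}}

\begin{document}
\title{A complete derived invariant and silting theory for twisted forms of graded gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

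\begin{abstract}
Let $k$ be a perfect field. We classify the dg categories over $k$ which become, over an algebraic closure, the partially wrapped Fukaya category of a connected graded surface with a stop on each boundary component, four small surfaces being excluded. The complete invariant consists of the graded surface, an action of the Galois group on it, and finitely many Brauer classes. All possible values of the invariant occur. This gives the derived classification of the finite-dimensional algebras of finite global dimension that are geometrically connected and gentle, apart from forms of the ground field and of the Kronecker algebra.

We also determine which of these categories have silting objects. The existence of a silting object fails to descend from the algebraic closure precisely for the forms attached to normal square-tiled surfaces.
\end{abstract}

\maketitle
\tableofcontents

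\section{Introduction}

Gentle algebras are one of the few large classes of algebras whose derived equivalence classes are known. A homologically smooth graded gentle algebra describes the partially wrapped Fukaya category of a graded surface with stops \cite{HKK,LP}. This surface is a complete derived invariant. That was proved in the ungraded case in \cite{APS,O19}, and in the graded case by Jin, Schroll and Wang \cite{JSW}, who thereby settled a conjecture of Lekili and Polishchuk. They also showed that, among proper Fukaya categories of surfaces, only one has no silting object. We refer to \cite{Sc} for a survey.

Over a field $k$ that is not algebraically closed, these results concern algebras given by a quiver with monomial relations. Many other algebras become gentle after extending scalars. The oldest examples are species of types $B_n$ and $C_n$ \cite{DR}, and more are found among the semilinear clannish algebras of \cite{BC}. See \cite{BBJW} for a surface model of modules over semilinear gentle algebras. There are even examples all of whose simple modules have endomorphism ring $k$ (Example \ref{Ex:hyp}). A dg category which becomes a Fukaya category after extending scalars comes with no preferred generator at all.

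In this paper we classify these categories and decide when they have silting objects. Let $k$ be perfect, let $K$ be an algebraic closure, and put $G=\Gal(K/k)$. Let $\bS=(S,M,\eta)$ be a connected graded surface with at least one stop on each boundary component, and let $\W_K(\bS)$ be its partially wrapped Fukaya category over $K$. A \emph{form} of $\W_K(\bS)$ is a category $\T=\per(B)$, for a dg $k$-algebra $B$, such that $\T_K=\per(B\ot_kK)$ is equivalent to $\W_K(\bS)$. We call $\bS$ \emph{regular} unless it is one of the following.
\begin{itemize}
\item A disc with one or two stops.
\item The \emph{Kronecker annulus}, which has two stops and boundary winding numbers zero.
\item The \emph{exceptional torus}, which has one boundary component, one stop, and winding number zero along all non-separating simple closed curves.
\end{itemize}

\subsection{A complete derived invariant}
A \emph{Galois surface} over $k$ is a regular graded surface $\bS$ with two additional structures (Definition \ref{Def:galois}). The first is an action of $G$ on $(S,M,\eta)$ through a finite quotient $\Gal(L/k)$ acting faithfully. Write $k(x)\subset L$ for the fixed field of the stabilizer of $x\in S$. The second is a $G$-equivariant family of Brauer classes $\beta_x\in\Br(k(x))$, all with the same restriction to $L$. One has $k(x)=L$ except at finitely many points, where $[L:k(x)]=2$.

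\begin{Thm}[Theorem \ref{Thm:main}]\label{Thm:A}
There is a bijection
\[
\left\{\begin{array}{c}\text{forms of $\W_K(\bS)$ with $\bS$ regular,}\\ \text{up to equivalence over $k$}\end{array}\right\}
\overset{1:1}{\longleftrightarrow}
\left\{\begin{array}{c}\text{Galois surfaces over $k$,}\\ \text{up to isomorphism}\end{array}\right\}.
\]
Every such form is equivalent to $\per(\Lambda)$ for a finite-dimensional graded algebra $\Lambda$ with zero differential such that $\Lambda\ot_kK$ is graded Morita equivalent to a graded gentle algebra.
\end{Thm}

Derived equivalent finite-dimensional algebras are related by a complex of bimodules \cite{Ri}, and the exceptional torus does not come from an ungraded algebra. Hence we obtain the following.

\begin{Cor}
Let $A$ and $A'$ be finite-dimensional $k$-algebras of finite global dimension. Assume that over $K$ each is Morita equivalent to a connected gentle algebra other than $K$ and the Kronecker algebra. Then $A$ and $A'$ are derived equivalent over $k$ if and only if their Galois surfaces are isomorphic.
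\end{Cor}

The proof has three steps. The Galois action on rigid objects first gives a homomorphism from $G$ to the graded mapping class group. Nielsen realization then provides an invariant dissection. Finally, we show that the corresponding generator of the form is formal, and that its endomorphism algebra is determined by Brauer classes.

That equivalences induce mapping classes is due to Opper \cite{O19,O25}. In Section \ref{Sec:mcg} we deduce the version that we need from \cite{JSW}. The quotient $S/G$ is an orbifold with cone points of order two. Such orbifolds are familiar from the theory of skew-gentle algebras \cite{AB,BSW}, where the group acts linearly.

\subsection{Existence of silting objects}
For regular $\bS$ the category $\W_K(\bS)$ has a silting object \cite{JSW}. Its forms need not have one.

\begin{Thm}[Theorem \ref{Thm:silting}]\label{Thm:B}
Let $\T$ be a form of $\W_K(\bS)$ with $\bS$ regular. Then $\T$ has no silting object if and only if, in its Galois surface, $\Gal(L/k)$ acts freely and the quotient is the exceptional torus.
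\end{Thm}

The exceptional torus is the square torus with a disc removed and with the horizontal line field. Its finite Galois coverings are the normal square-tiled surfaces, with discs removed at the corners of the squares. Thus every nontrivial finite Galois extension of $k$ whose group is generated by two elements gives a category which acquires a silting object only after extension of scalars.

\subsection{Finite fields and the real numbers}
Over these fields the invariant is purely topological.

\begin{Cor}[Corollary \ref{Cor:fields}]
Let $\bS$ be regular.
\begin{enumerate}[\rm(a)]
\item Over a finite field, the forms of $\W_K(\bS)$ correspond to the conjugacy classes of elements of finite order in the graded mapping class group of $\bS$.
\item Over $\mathbb R$, two forms have trivial Galois action. The others correspond to the isomorphism classes of involutions of $\bS$ with each fixed point labelled by $\mathbb R$ or $\mathbb H$.
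\end{enumerate}
\end{Cor}

Our results extend the classification of \cite{JSW} to twisted forms, and they use that paper as input. They do not cover imperfect fields or non-proper categories. Of the excluded surfaces, the discs give the zero category and central division algebras, and the Kronecker annulus gives the twisted forms of $\mathbb P^1$, for which see \cite{An}. We do not treat the forms of the exceptional torus itself.

\section*{Conventions}
The notation $k$, $K$, $G$ is kept throughout, and a subscript $K$ denotes extension of scalars. An \emph{equivalence} between perfect derived categories is one given by a dg bimodule over the field in question. An object $X$ is \emph{rigid} if $\Hom(X,X[1])=0$. It is \emph{silting} if $\Hom(X,X[i])=0$ for all $i>0$ and $X$ generates the category as a thick subcategory. We write $\chi(X,Y)=\sum_i(-1)^i\dim\Hom(X,Y[i])$. Diffeomorphisms of surfaces preserve the orientation.

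\section{Graded gentle algebras and partially wrapped Fukaya categories}

\subsection{Surface models}
A \emph{graded surface} $\bS=(S,M,\eta)$ consists of a compact connected oriented surface $S$ with nonempty boundary, a finite set $M\subset\partial S$ of \emph{stops} meeting every boundary component, and a line field $\eta$. The components of $\partial S\setminus M$ are called \emph{segments}. An \emph{arc} is an embedded path with distinct endpoints on segments which is not isotopic into a segment. Isotopies may move the endpoints within their segments.

Let $\widetilde{\mathbb P}\to S$ be the fibrewise universal covering of $\mathbb P(TS)$, based at $\eta$. A \emph{grading} of an arc is a lift of its tangent line to $\widetilde{\mathbb P}$. A \emph{graded isomorphism} $\bS\to\bS'$ is a diffeomorphism $(S,M)\to(S',M')$ together with a lift $\widetilde{\mathbb P}\to\widetilde{\mathbb P}'$ of its derivative. The isotopy classes of graded automorphisms form the \emph{graded mapping class group} $\MCG(\bS)$. The lifts of the identity are the \emph{shifts}. A diffeomorphism which preserves $\eta$ has a \emph{canonical lift}, namely the one preserving the base section.

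A \emph{dissection} $\Delta$ is a collection of disjoint graded arcs cutting $S$ into discs, called \emph{polygons}, each containing exactly one stop. It defines a graded bound quiver $(Q,I)$. The vertices are the arcs, and the arrows are the intervals between consecutive endpoints on a segment. Two consecutive arrows form a relation if they meet their common arc at different ends. The degree of an arrow is determined by the gradings of its two arcs and the line field along the interval. For a field $F$, the algebra $A_F(\Delta)=FQ/I$ is a connected, finite-dimensional, homologically smooth graded gentle algebra. We call $\Delta$ \emph{non-positive} if all arrows have degree at most zero.

We use the following standard facts. For (1) and (2) see \cite[Sections 3 and 4]{HKK}, \cite[Section 3]{LP} and \cite[Proposition 3.4]{JSW}. Part (3) follows from the description of morphisms by intersections in \cite[Theorem 3.3]{OPS} and \cite[Theorem 4.11]{QZZ}, since the parity in question is invariant under isotopy.

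\begin{Prop}\label{Prop:facts}
Let $\bS$ and $\bS'$ be regular.
\begin{enumerate}[\rm(1)]
\item A graded arc $\gamma$ defines an indecomposable object $X_\gamma$ of $\W_F(\bS)$, compatibly with field extensions, and $X_\gamma$ determines $\gamma$ up to isotopy. For a dissection $\Delta$, the object $X_\Delta=\bigoplus_{\ell\in\Delta}X_\ell$ is a generator. Its dg endomorphism algebra is formal, with cohomology $A_F(\Delta)$. Each $X_\gamma$ is a finite one-sided twisted complex built from the $X_\ell$, and each simple graded $A_F(\Delta)$-module is of the form $X_\gamma$.
\item A graded isomorphism $f\colon\bS\to\bS'$ induces an equivalence $f_*$ with $f_*X_\gamma\cong X_{f\gamma}$, which sends each arrow of $\Delta$ to a nonzero multiple of the corresponding arrow of $f\Delta$. Shifts induce shift functors. Conversely, an isomorphism between the graded bound quivers of two dissections is induced by a graded isomorphism, which is unique up to isotopy.
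\item Let $\gamma,\gamma'$ be transverse graded arcs without common endpoints. Modulo $2$, the number $\chi(X_\gamma,X_{\gamma'})$ is the number of crossings plus the number of pairs $(p,p')$ of endpoints of $\gamma$ and $\gamma'$ such that $p$ precedes $p'$ on a segment.
\end{enumerate}
\end{Prop}

\begin{Thm}[{\cite[Theorem 4.11, Proposition 5.6, Corollary 6.3]{JSW}}]\label{Thm:JSW}
The basic silting objects of $\W_F(\bS)$ are the objects $X_\Delta$ for non-positive dissections $\Delta$. A non-positive dissection exists if and only if $\bS$ is not the exceptional torus.
\end{Thm}

We call a graded arc $\gamma$ \emph{rigid} if it belongs to some dissection and $X_\gamma$ is rigid. The arcs of a non-positive dissection are rigid. So is any arc whose endpoints lie on different segments, since it belongs to a dissection and has one-dimensional graded endomorphism algebra.

\subsection{Finite groups of symmetries}
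A nontrivial diffeomorphism of $(S,M)$ of finite order has no fixed point on $\partial S$. Indeed, it is an isometry of some metric, and its derivative at such a point would be the identity. Therefore a finite group of diffeomorphisms acts freely on the stops and on the segments. It also acts freely on the arrows and on the polygons of any invariant dissection.

\begin{Lem}\label{Lem:nielsen}
Let $\bS$ be regular.
\begin{enumerate}[\rm(1)]
\item Every finite group of mapping classes of $(S,M)$ lifts to a group of diffeomorphisms.
\item Let a finite group act on $(S,M)$. A dissection whose isotopy class is invariant is isotopic to an invariant dissection.
\end{enumerate}
\end{Lem}

\begin{proof}
Replace each segment by an ideal boundary point and each stop by a boundary side, and double the surface along the sides. The double has negative Euler characteristic. Part (1) is Kerckhoff's theorem \cite{Ke}, applied to the group generated by the doubled mapping classes and the reflection of the double. For (2), take geodesic representatives for an invariant complete hyperbolic metric of finite area. Then truncate the ideal points equivariantly, and push those geodesics which are boundary sides slightly inwards.
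\end{proof}

\section{Equivalences and mapping classes}\label{Sec:mcg}
In this section we work over $K$, and all surfaces are regular.

\begin{Lem}\label{Lem:family}
Let $A$ be a finite-dimensional graded algebra. Let $X_t$ be an algebraic family of finite twisted complexes over $A$, parametrized by an irreducible variety. If all $X_t$ are rigid, then they are all isomorphic.
\end{Lem}

\begin{proof}
Fix a point $s$. The complexes computing $\Hom^*(X_s,X_t)$ form a bounded complex of vector bundles whose fibre at $t=s$ has $H^1=0$. Hence the identity of $X_s$ extends to a closed morphism $X_s\to X_t$ for $t$ near $s$. Its cone is acyclic at $s$, and so near $s$. The isomorphism classes are therefore open, and there is only one.
\end{proof}

Call an arrow \emph{bound} if it occurs in a relation, and \emph{free} otherwise. Suppose that $a,b\colon i\to j$ are distinct parallel arrows. If the quiver has any further arrow, then it has one starting at $j$ or ending at $i$, and by gentleness this arrow forms a relation with $a$ or $b$. If there is no further arrow, then $|a|\ne|b|$, because $\bS$ is not the Kronecker annulus. Thus there is at most one free arrow with given source, target and degree.

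\begin{Lem}\label{Lem:arrows}
Let $\psi\colon A_K(\Delta)\to A_K(\Delta')$ be an isomorphism which preserves degrees and path lengths and maps vertices to vertices. There is a unique isomorphism $\pi$ of graded bound quivers such that
\[
\psi(a)\in K^*\pi(a)\ \text{ for bound $a$},\qquad
\psi(b)\in K^*\pi(b)+\langle\text{bound arrows}\rangle\ \text{ for free $b$}.
\]
The maps $\psi$ and $\pi$ belong to an irreducible algebraic family of isomorphisms.
\end{Lem}

\begin{proof}
The quadratic relations passing through a given vertex are spanned by at most two monomials $a\ot c$ and $b\ot d$, with $a\neq b$ and $c\ne d$. The only decomposable tensors in this space are the multiples of these monomials. So $\psi$ maps bound arrows to multiples of bound arrows, and relations to multiples of relations. By the observation above, it also matches the free arrows modulo the bound ones. This defines $\pi$. The automorphism $\pi^{-1}\psi$ rescales arrows and adds multiples of parallel bound arrows to free arrows. Every such substitution preserving degrees is an automorphism, and these substitutions are parametrized by a product of a torus and an affine space.
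\end{proof}

Let $\Phi\colon\W_K(\bS)\to\W_K(\bS')$ be an equivalence with $\Phi X_\Delta\cong X_{\Delta'}$. Choose isomorphisms between the indecomposable summands. By formality, $\Phi$ is induced by a strictly unital $A_\infty$-isomorphism $\varphi=(\varphi_n)_{n\geq1}$ from $A_K(\Delta)$ to $A_K(\Delta')$, regarded as categories whose objects are the arcs. Apply Lemma \ref{Lem:arrows} to $\gr\varphi_1$, the associated graded map for the radical filtration. We obtain an isomorphism $\pi_\Phi$ of graded bound quivers.

\begin{Prop}\label{Prop:mcg}
Let $\Phi\colon\W_K(\bS)\to\W_K(\bS')$ be an equivalence. There is a graded isomorphism $f\colon\bS\to\bS'$, unique up to isotopy, such that $\Phi X_\gamma\cong X_{f\gamma}$ for all rigid arcs $\gamma$. Whenever $\Phi X_\Delta\cong X_{\Delta'}$, the isomorphism $f$ is the one inducing $\pi_\Phi$.
\end{Prop}

\begin{proof}
\emph{Step 1: existence.} By Theorem \ref{Thm:JSW} there are dissections with $\Phi X_\Delta\cong X_{\Delta'}$. Take any such pair. We deform $\varphi$ in three stages.

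Since both algebras have no higher products, $(t^{n-1}\varphi_n)_n$ is an $A_\infty$-isomorphism for every $t\in K$. This family joins $\varphi$ to the strict isomorphism $\varphi_1$. Next, let $\delta_t$ multiply the paths of length $n$ by $t^n$. Then $\delta_t\varphi_1\delta_t^{-1}$ is polynomial in $t$ and joins $\varphi_1$ to $\gr\varphi_1$. Finally, Lemma \ref{Lem:arrows} joins $\gr\varphi_1$ to $\pi_\Phi$.

Apply these families to the twisted complex $X_\gamma$ of a rigid arc. We get algebraic families of twisted complexes, all of which are rigid because the functors are equivalences. By Lemma \ref{Lem:family}, $\Phi X_\gamma$ is isomorphic to the image of $X_\gamma$ under $\pi_\Phi$. Let $f$ be the graded isomorphism inducing $\pi_\Phi$. The same argument applies to $f_*$, and so $\Phi X_\gamma\cong X_{f\gamma}$.

\emph{Step 2: uniqueness.} Suppose that $1\ne f\in\MCG(\bS)$ fixes all rigid arcs. It fixes a non-positive dissection $\Delta$, so it has finite order by Proposition \ref{Prop:facts}(2). Nontrivial shifts have infinite order. Hence the underlying mapping class is represented by a nontrivial diffeomorphism $h$ of finite order, by Lemma \ref{Lem:nielsen}.

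Now $h$ moves every segment and fixes every arc of $\Delta$ up to isotopy. So it exchanges the two segments containing the ends of any such arc. The graph whose vertices are the segments and whose edges are the arcs of $\Delta$ is connected. Thus there are exactly two segments and two stops, and $h$ exchanges them.

If $\partial S$ is connected, then $h$ exchanges the two rigid arcs which cut off one stop each. These are isotopic only if $S$ is a disc, which is excluded. Otherwise, let $\tau_1,\tau_2$ be the Dehn twists along the two boundary components and let $\ell\in\Delta$. Then $h$ exchanges the rigid arcs $\tau_1\ell$ and $\tau_2\ell$. These are isotopic only if the boundary components are freely homotopic, that is, if $S$ is an annulus. The two boundary winding numbers of an annulus have sum zero, and they are equal because of $h$. So $\bS$ is the Kronecker annulus, which is also excluded.
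\end{proof}

\section{Galois surfaces and their algebras}

\subsection{Galois surfaces}
By an \emph{action} of $G$ on $\bS$ we mean a homomorphism with open kernel from $G$ to the group of diffeomorphisms of $S$ preserving $M$ and $\eta$. We use canonical lifts to let $G$ act on graded arcs. We write $\Gamma=\Gal(L/k)$ for the image of $G$, and $P\subset S$ for the finite set of points with nontrivial stabilizer in $\Gamma$. At such a point the stabilizer acts on the tangent plane by rotations preserving a line. So it is generated by one involution $\iota_x$, which acts trivially on the fibre of $\widetilde{\mathbb P}$ over $x$. For $x\in S$, let $k(x)\subset L$ be the fixed field of the stabilizer of $x$.

\begin{Def}\label{Def:galois}
A \emph{Galois surface} $\bX$ is a regular graded surface $\bS$ with an action of $G$ and classes $\beta_x\in\Br(k(x))$, for $x\in S$, such that
\begin{enumerate}[\rm(1)]
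\item $g\beta_x=\beta_{gx}$ for all $g\in G$;
\item the restriction $\beta_L\in\Br(L)$ of $\beta_x$ is independent of $x$.
\end{enumerate}
An \emph{isomorphism} $\bX\to\bX'$ is a $G$-equivariant diffeomorphism $f\colon(S,M)\to(S',M')$ such that $\beta'_{f(x)}=\beta_x$ for all $x$ and $f_*\eta$ is homotopic to $\eta'$ through invariant line fields.
\end{Def}

Let $\Delta$ be an invariant dissection. Since the polygons are permuted freely, each $x\in P$ lies on an arc of $\Delta$, and $\iota_x$ reverses this arc. An arc of $\Delta$ contains at most one point of $P$, and if it contains none, then its stabilizer in $\Gamma$ is trivial. For $\ell\in\Delta$ we put $(k(\ell),\beta_\ell)=(k(x),\beta_x)$ if $\ell$ contains $x\in P$, and $(k(\ell),\beta_\ell)=(L,\beta_L)$ otherwise. The classes $\beta_\ell$ determine all the $\beta_x$.

\begin{Prop}\label{Prop:dissection}
Let $G$ act on a regular graded surface $\bS$. Then there is an invariant dissection consisting of rigid arcs. There is an invariant non-positive dissection if and only if $P\neq\emptyset$ or $\bS/\Gamma$ is not the exceptional torus.
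\end{Prop}

\begin{proof}
The surface $O=S/\Gamma$ has stops, and it has a line field away from the images of the points of $P$. We call these images cone points.

\emph{Case 1: $P=\emptyset$.} Invariant dissections of $S$ are exactly the preimages of dissections of $O$, and corresponding arrows have equal degrees. By Theorem \ref{Thm:JSW}, a non-positive one exists if and only if $O$ is not the exceptional torus.

Suppose that $O$ is the exceptional torus. Then $\Gamma\ne1$, since $\bS$ is regular. The two arcs of a dissection of $O$ form a basis of $\pi_1(O)$, based at the unique segment, so their monodromies generate $\Gamma$. Applying a Dehn twist if necessary, we may assume that both monodromies are nontrivial. Then every lifted arc joins two different segments and is rigid.

\emph{Case 2: $P\neq\emptyset$.} Choose disjoint embedded paths $c_1,\dots,c_r$, one to each cone point, starting in this order on a single segment of $O$. If $O$ has positive genus, choose them disjoint from some non-separating simple closed curve of nonzero winding number. Such a curve exists, because the line field has index $1/2$ at a cone point, so that pushing a curve across it changes the winding number by $\pm1$.

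Let $N$ be a regular neighbourhood of the union of the $c_i$ and of a boundary interval containing their starting points. It is a disc. The closure $O'$ of $O\setminus N$ is a graded surface, and by our choice it is not the exceptional torus. Take a non-positive dissection $\Delta'$ of $O'$, possibly empty. Slide its endpoints on the chosen segment so that they all precede $N$.

Then $\Delta'\cup\{c_1,\dots,c_r\}$ cuts $O$ into discs, each with one stop and no cone point in its interior. The only new boundary intervals between consecutive endpoints are those ending at $c_1,\dots,c_r$. Grade the $c_i$ successively so that these intervals have degree zero. The preimage in $S$ is an invariant non-positive dissection. Here the two lifts of $c_i$ meeting at $x\in P$ form one arc, and their gradings agree at $x$ because $\iota_x$ acts trivially on the fibre of $\widetilde{\mathbb P}$.
\end{proof}

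\begin{Lem}\label{Lem:realize}
Let $\bS$ and $\bS'$ be regular.
\begin{enumerate}[\rm(1)]
\item After a homotopy of $\eta$, any homomorphism $G\to\MCG(\bS)$ with open kernel is induced by an action.
\item Let $G$ act on $\bS$ and $\bS'$. Let $f\colon\bS\to\bS'$ be a graded isomorphism commuting with each $g\in G$ up to isotopy. After an isotopy, $f$ is equivariant and $f_*\eta$ is homotopic to $\eta'$ through invariant line fields.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The image $\Gamma$ is finite and contains no nontrivial shift. By Lemma \ref{Lem:nielsen} it acts on $(S,M)$. Each of these diffeomorphisms has a unique lift to $\widetilde{\mathbb P}$ in the prescribed graded class, so the lifts form an action. An invariant metric makes $\widetilde{\mathbb P}$ an equivariant principal $\mathbb R$-bundle. Averaging the base section gives an invariant section. Its image is an invariant line field, and the given lifts are the canonical ones for this line field.

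(2) Let $\Delta$ be an invariant dissection of $\bS$. By Lemma \ref{Lem:nielsen} we may assume that $f\Delta$ is invariant. The bijections induced by $f$ on oriented arcs and on polygons are equivariant. Modify $f$ on one arc in each orbit so that it commutes with the stabilizer, and extend equivariantly to a neighbourhood of all the arcs. Then extend over one polygon in each of the free orbits of polygons, and translate. The new map is equivariant. It is isotopic to $f$ because the polygons are discs.

The lift of $f$ commutes with the canonical lifts up to isotopy and up to shifts, hence exactly. So it carries the base section to an invariant section of $\widetilde{\mathbb P}'$. Interpolate linearly between this section and the base section of $\widetilde{\mathbb P}'$.
\end{proof}

\subsection{The algebra of an invariant dissection}
Let $\Delta$ be an invariant dissection, and let $E_\ell$, for $\ell\in\Delta$, be nonzero finite-dimensional $K$-vector spaces. The graded algebra
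\[
\mathbb A=\bigoplus_{\ell,\ell'\in\Delta}E_\ell\ot e_\ell A_K(\Delta)e_{\ell'}\ot E_{\ell'}^*
\]
is graded Morita equivalent to $A_K(\Delta)$. It is generated by the subspaces $\End(E_\ell)$ and $\mathbb A_a=E_\ell\ot a\ot E_{\ell'}^*$, for arrows $a\colon\ell\to\ell'$. Call a continuous semilinear action of $G$ on the graded algebra $\mathbb A$ \emph{monomial} if $g\End(E_\ell)=\End(E_{g\ell})$ and $g\mathbb A_a=\mathbb A_{ga}$ for all $g,\ell,a$. In that case the invariants of $\End(E_\ell)$ under the stabilizer of $\ell$ form a central simple $k(\ell)$-algebra $D_\ell$.

\begin{Prop}\label{Prop:algebra}
Let $\bX$ be a Galois surface with an invariant dissection $\Delta$. There are spaces $E_\ell$ and a monomial action on $\mathbb A$ such that each $D_\ell$ is a division algebra of class $\beta_\ell$. The graded $k$-algebra $\Lambda(\bX,\Delta)=\mathbb A^G$ is unique up to isomorphism.
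\end{Prop}

\begin{proof}
For one arc $\ell$ in each orbit choose a central division $k(\ell)$-algebra of class $\beta_\ell$, and let $\Lambda_0$ be the product of these algebras. Then $\Lambda_0\ot_kL=\prod_{\ell\in\Delta}C_\ell$, where each $C_\ell$ is central simple over $L$ of class $\beta_L$. Write $C_\ell\ot_LK=\End(E_\ell)$.

For one arrow $a\colon\ell\to\ell'$ in each orbit choose an invertible $L$-central $C_\ell$-$C_{\ell'}$-bimodule, placed in degree $|a|$. Let $V$ be the direct sum of these, viewed as a $\Lambda_0$-bimodule. Since $\Gamma$ acts freely on the arrows, $V_K=\bigoplus_a\mathbb A_a$, where $a$ runs through all arrows. The group $G$ permutes these summands as it permutes the arrows. So the kernel of $T_{\Lambda_0}(V)_K\to\mathbb A$, which is generated by the monomial relations, is $G$-stable. This gives the required action.

Given two such actions, we may identify the spaces $E_\ell$ so that the actions agree on $\prod_\ell\End(E_\ell)$, because the algebras $D_\ell$ are isomorphic over $k(\ell)$. Each $\mathbb A_a$ is a simple bimodule. Hence the actions differ by a continuous $1$-cocycle with values in the group $(K^*)^{Q_1}$ of rescalings of the arrows. By Shapiro's lemma and Hilbert's Theorem 90, $H^1(G,(K^*)^{Q_1})=0$. The two actions are therefore conjugate.
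\end{proof}

\section{Galois descent}

\subsection{Objects and Brauer classes}
Let $\T=\per(B)$ for a proper dg $k$-algebra $B$. Both $\T$ and $\T_K$ are Krull--Schmidt categories, and $G$ acts on $\T_K$ by semilinear equivalences. Every object $X$ of $\T_K$ is defined over a finite extension of $k$. So the stabilizer of its isomorphism class is open, and we write $k(X)$ for the fixed field.

Let $X$ be indecomposable. Restriction of scalars from a field of definition shows that $X$ is a summand of $Y_K$ for an indecomposable $Y\in\T$. Put $D=\End(Y)/\rad\End(Y)$. Since $k$ is perfect, $D_K$ is the semisimple quotient of $\End(Y_K)$. Its simple factors correspond to the $k$-embeddings of the centre of $D$ into $K$. Hence $Y_K$ is a multiple of the sum of the distinct conjugates of $X$, and $Y$ is unique by the Noether--Deuring theorem. The factor belonging to $X$ identifies the centre of $D$ with $k(X)$. We define
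\[
\beta(X)=[D]\in\Br(k(X)).
\]
By construction $\beta(gX)=g\beta(X)$. Replacing $k$ by a finite extension $F$ replaces $\beta(X)$ by its restriction to $F\cdot k(X)$.

\begin{Lem}\label{Lem:brauer}
If $X,X'$ are indecomposable and $k(X)=k(X')=k$, then $\chi(X,X')\cdot(\beta(X')-\beta(X))=0$.
\end{Lem}

\begin{proof}
We have $Y_K\cong X^m$ and $Y'_K\cong X'^{m'}$, where $m,m'$ are the degrees of $D,D'$. By Wedderburn's principal theorem, $D$ and $D'$ embed in $\End(Y)$ and $\End(Y')$. So $\Hom(Y,Y'[j])$ is a module over $D'\ot D^{\rm op}$ of dimension $mm'\dim_K\Hom(X,X'[j])$. The simple module over this algebra has dimension $mm'$ times the index. Thus the index divides $\dim_K\Hom(X,X'[j])$ for every $j$. The index of a Brauer class annihilates it \cite{GS}.
\end{proof}

\subsection{Formality}
Descent of formality is classical in characteristic zero, see \cite{HS}. We include a proof valid over any perfect field.

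\begin{Lem}\label{Lem:formal}
Let $\Lambda$ be a finite-dimensional graded $k$-algebra.
\begin{enumerate}[\rm(1)]
\item A dg algebra with cohomology $\Lambda$ is formal if it becomes formal over $K$.
\item Let $\gr$ denote the associated graded algebra for the radical filtration. If there is an isomorphism of graded algebras $\gr\Lambda_K\to\Lambda_K$ inducing the identity on $\gr\Lambda_K$, then there is one defined over $k$.
\end{enumerate}
\end{Lem}

\begin{proof}
In (1), choose a minimal model $(\Lambda,m)$ over $k$ and an $A_\infty$-isomorphism $\varphi\colon(\Lambda_K,m_2)\to(\Lambda_K,m)$ whose first component is the identity. Let $\varphi^{(j)}$ be its component of arity $j+1$. In (2), identify $\Lambda$ and $\gr\Lambda$ as filtered graded vector spaces. Let $\varphi$ be the given isomorphism, and let $\varphi^{(j)}$ be its component raising length by $j$.

In either case, let $U_j$ be the group of automorphisms $u$ of the source with $u^{(0)}=1$ and $u^{(i)}=0$ for $0<i<j$. The components $u^{(j)}$ of the elements of $U_j$ form a $G$-stable additive group $V_j$. If $u\in U_j$ and $t\in K$, then $(t^iu^{(i)})_i$ also lies in $U_j$. As $K$ is algebraically closed, $V_j$ is a $K$-subspace of the finite-dimensional space of all possible components. It is therefore defined over $k$.

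Suppose that $\varphi^{(i)}$ is $G$-invariant for $i<j$. For $g\in G$, the automorphism $\varphi^{-1}\circ g(\varphi)$ lies in $U_j$ and has $j$-th component $g\varphi^{(j)}-\varphi^{(j)}$. So $\varphi^{(j)}$ is invariant modulo $V_j$, and there is $u\in U_j$ such that $\varphi^{(j)}+u^{(j)}$ is invariant. Replace $\varphi$ by $\varphi\circ u$. This does not change the earlier components. Continuing, we obtain in the limit an isomorphism all of whose components are invariant.
\end{proof}

\section{A complete derived invariant}

Let $\T$ be a form of $\W_K(\bS)$ with $\bS$ regular. Once an equivalence $\T_K\simeq\W_K(\bS)$ is chosen, we regard the $X_\gamma$ as objects of $\T_K$, and $gX_\gamma$ refers to the Galois action coming from $\T$.

\begin{Def}\label{Def:model}
A Galois surface $\bX$ is a \emph{model} of $\T$ if there is an equivalence $\T_K\simeq\W_K(\bS)$, where $\bS$ underlies $\bX$, such that the following hold for all rigid arcs $\gamma$.
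\begin{enumerate}
\item[(M1)] $gX_\gamma\cong X_{g\gamma}$ for all $g\in G$.
\item[(M2)] The restriction of $\beta(X_\gamma)$ to $L$ is $\beta_L$. If $\gamma$ passes through $x\in P$ and $\iota_x\gamma=\gamma$, then $\beta(X_\gamma)=\beta_x$.
\end{enumerate}
\end{Def}

Condition (M2) makes sense in view of (M1). Indeed, $k(X_\gamma)\subset L$. The stabilizer of the class of $\gamma$ in $\Gamma$ acts freely on the segments containing its ends, so it has order at most two. Hence $k(X_\gamma)=k(x)$ in the last case.

\begin{Lem}\label{Lem:action}
For any equivalence $\T_K\simeq\W_K(\bS)$ there is, after a homotopy of $\eta$, an action of $G$ on $\bS$ satisfying {\rm(M1)}.
\end{Lem}

\begin{proof}
The category $\W_K(\bS)$ has a second Galois action, coming from $\W_k(\bS)$, which fixes all the $X_\gamma$. For each $g$ the two actions differ by a $K$-linear equivalence $\Phi_g$. By Proposition \ref{Prop:mcg} there is a unique $\rho(g)\in\MCG(\bS)$ with $gX_\gamma\cong X_{\rho(g)\gamma}$ for all rigid $\gamma$. By uniqueness, $\rho$ is a homomorphism.

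The elements of $G$ fixing all summands of a silting object form an open subgroup. Its image under $\rho$ is finite by Proposition \ref{Prop:facts}(2). Each nontrivial element of this image moves some rigid arc. So $\ker\rho$ contains an intersection of finitely many open stabilizers, and it is open. Now apply Lemma \ref{Lem:realize}(1).
\end{proof}

\begin{Prop}\label{Prop:structure}
Suppose that an action of $G$ on $\bS$ satisfies {\rm(M1)}. There is a unique family $(\beta_x)$ for which we obtain a Galois surface $\bX$ satisfying {\rm(M2)}. For every invariant dissection $\Delta$ consisting of rigid arcs, we have $\T\simeq\per\Lambda(\bX,\Delta)$.
\end{Prop}

\begin{proof}
Such a dissection $\Delta$ exists by Proposition \ref{Prop:dissection}.

\emph{Step 1: a formal generator.} By (M1), the group $G$ permutes the $X_\ell$ for $\ell\in\Delta$. Let $Y\in\T$ be the sum of the indecomposable objects attached to the orbits. Then $Y_K\cong\bigoplus_\ell E_\ell\ot X_\ell$ for nonzero spaces $E_\ell$. If a dg $B$-module $Z$ satisfies $\Hom^*(Y,Z)=0$, then $\Hom^*(Y_K,Z_K)=0$, so $Z_K=0$ and $Z=0$. Thus $Y$ is a compact generator of the derived category of $B$, and it generates $\T$ as a thick subcategory.

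Put $\Lambda=\Hom^*(Y,Y)$. The dg endomorphism algebra of $Y_K$ is formal with cohomology $\Lambda_K=\mathbb A$. By Lemma \ref{Lem:formal}(1), $\T\simeq\per\Lambda$. Since $\mathbb A$ is graded by path length, Lemma \ref{Lem:formal}(2) gives $\Lambda\cong\gr\Lambda$.

\emph{Step 2: the action is monomial.} Consider the action of $G$ on $(\gr\Lambda)_K=\mathbb A$. Modulo the radical, the canonical isomorphism $gY_K\cong Y_K$ is a sum of tensor products of semilinear isomorphisms $E_\ell\to E_{g\ell}$ and isomorphisms $gX_\ell\cong X_{g\ell}$. So $g$ acts on $\mathbb A$ through these maps on the spaces $E_\ell$ and a semilinear length-preserving automorphism $\psi_g$ of $A_K(\Delta)$. Up to the action on coefficients, $\psi_g$ is the associated graded map of the automorphism induced by $\Phi_g$. By Proposition \ref{Prop:mcg} and (M1), the permutation of arrows attached to it by Lemma \ref{Lem:arrows} is $a\mapsto ga$.

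In particular $g\mathbb A_a=\mathbb A_{ga}$ for bound arrows $a$. Their sum descends to a sub-bimodule of $\rad\Lambda/\rad^2\Lambda$. Since $\Lambda/\rad\Lambda$ is separable, this sub-bimodule has a graded complement over $k$. Over $K$, the complement is the sum over the free arrows $b\colon\ell\to\ell'$ of spaces $E_\ell\ot b'\ot E_{\ell'}^*$, where $b'-b$ is zero or a multiple of a parallel bound arrow. The substitution $b\mapsto b'$ is an automorphism of $A_K(\Delta)$. After applying it, the action is monomial. By the definition of $Y$, the algebra $D_\ell$ is a division algebra of class $\beta(X_\ell)$.

\emph{Step 3: Brauer classes over $L$.} For an arrow $a\colon\ell\to\ell'$, the invariants of $\mathbb A_a$ under $\Gal(K/L)$ form an invertible bimodule between $D_\ell\ot_{k(\ell)}L$ and $D_{\ell'}\ot_{k(\ell')}L$. The quiver is connected, so all the $\beta(X_\ell)$ have the same restriction $\beta_L$ to $L$.

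Let $\gamma$ be any rigid arc. It belongs to a dissection, and the corresponding simple module $Z$ satisfies $\chi(X_\gamma,Z)=1$. By Proposition \ref{Prop:facts}(1), $Z$ is a twisted complex built from the $X_\ell$. Hence the integers $\chi(X_\gamma,X_\ell)$, for $\ell\in\Delta$, have greatest common divisor one. Lemma \ref{Lem:brauer}, applied over $L$, shows that $\beta(X_\gamma)$ restricts to $\beta_L$.

\emph{Step 4: Brauer classes at the points of $P$.} Put $\beta_x=\beta_L$ for $x\notin P$. For $x\in P$ put $\beta_x=\beta(X_\ell)$, where $\ell\in\Delta$ passes through $x$. These choices are forced by (M2). They define a Galois surface $\bX$, because $\beta(gX)=g\beta(X)$.

Let $\gamma$ be a rigid $\iota_x$-invariant arc through $x$. After a small equivariant perturbation, $\gamma$ is transverse to $\ell$ and shares no endpoint with it. The involution $\iota_x$ permutes the crossings and the pairs of endpoints counted in Proposition \ref{Prop:facts}(3), and it fixes only the crossing $x$. So $\chi(X_\gamma,X_\ell)$ is odd. By Lemma \ref{Lem:brauer} over $k(x)$, this odd number annihilates $\beta(X_\gamma)-\beta_x$. By Step 3 the same class is split by the quadratic extension $L/k(x)$, so it is also annihilated by $2$. Hence it vanishes, and (M2) holds.

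Finally, Step 2 and Proposition \ref{Prop:algebra} give $\Lambda\cong\Lambda(\bX,\Delta)$.
\end{proof}

\begin{Thm}\label{Thm:main}
Consider forms of categories $\W_K(\bS)$ with $\bS$ regular.
\begin{enumerate}[\rm(1)]
\item Every form has a model $\bX$, and it is equivalent to $\per\Lambda(\bX,\Delta)$ for any invariant dissection $\Delta$ consisting of rigid arcs.
\item Every Galois surface is a model of some form.
\item Two forms with models $\bX$ and $\bX'$ are equivalent if and only if $\bX\cong\bX'$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) This follows from Lemma \ref{Lem:action} and Proposition \ref{Prop:structure}.

(2) Given $\bX$, choose an invariant dissection $\Delta$ consisting of rigid arcs and put $\T=\per\Lambda(\bX,\Delta)$. Then $\T_K\simeq\per\mathbb A\simeq\W_K(\bS)$. The action on $\mathbb A$ is monomial, so $\pi_{\Phi_g}$ is the automorphism of the quiver induced by $g$. Proposition \ref{Prop:mcg} gives (M1). The family of Brauer classes provided by Proposition \ref{Prop:structure} agrees with that of $\bX$ on the arcs of $\Delta$, and hence everywhere.

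(3) An isomorphism $\bX\to\bX'$, together with an invariant homotopy of line fields, gives a graded isomorphism $f$ commuting with the canonical lifts. Composing with $f_*$ shows that any form with model $\bX$ also has model $\bX'$. By (1), two forms with the same model are equivalent.

Conversely, an equivalence $\T\simeq\T'$ gives an equivalence $\Phi\colon\W_K(\bS)\to\W_K(\bS')$. It commutes with the two Galois actions on isomorphism classes and preserves the Brauer classes of indecomposable objects. Let $f$ be the graded isomorphism of Proposition \ref{Prop:mcg}. By (M1), the maps $fg$ and $gf$ agree on rigid arcs for all $g\in G$, so they are isotopic. By Lemma \ref{Lem:realize}(2) we may assume that $f$ is equivariant and that $f_*\eta$ is invariantly homotopic to $\eta'$. Let $\Delta$ be an invariant dissection of $\bS$ consisting of rigid arcs. For $\ell\in\Delta$, condition (M2) gives
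\[
\beta'_{f\ell}=\beta(X_{f\ell})=\beta(X_\ell)=\beta_\ell .
\]
Thus $f$ is an isomorphism of Galois surfaces.
\end{proof}

In the next statement, an \emph{involution of $\bS$} is a diffeomorphism of $(S,M)$ of order two together with an invariant line field homotopic to $\eta$. Isomorphisms are understood as in Definition \ref{Def:galois}.

\begin{Cor}\label{Cor:fields}
Let $\bS$ be regular.
\begin{enumerate}[\rm(a)]
\item If $k$ is finite, the action of Frobenius gives a bijection from the forms of $\W_K(\bS)$, up to equivalence, to the conjugacy classes of elements of finite order in $\MCG(\bS)$.
\item If $k=\mathbb R$, the forms with trivial action are $\per A_{\mathbb R}(\Delta)$ and $\per(\mathbb H\ot A_{\mathbb R}(\Delta))$, for any dissection $\Delta$. The other forms correspond to the isomorphism classes of involutions of $\bS$ with each fixed point labelled by $\mathbb R$ or $\mathbb H$.
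\end{enumerate}
\end{Cor}

\begin{proof}
In (a), all Brauer groups vanish and $G$ is freely generated by Frobenius as a profinite group. Apply Theorem \ref{Thm:main} and Lemma \ref{Lem:realize}. In (b), use $\Br(\mathbb C)=0$ and $\Br(\mathbb R)=\{\mathbb R,\mathbb H\}$.
\end{proof}

\begin{Ex}
The disc with $2n$ stops, for $n\ge2$, gives the derived category of type $A_{2n-1}$. Its half-turn has one fixed point. The two labellings give real species with $\mathbb C$ at $n-1$ vertices and $\mathbb R$ or $\mathbb H$ at the remaining one. These are the species of types $B_n$ and $C_n$.
\end{Ex}

\begin{Ex}\label{Ex:hyp}
For a quadratic extension $L/k$, let
\[
A_L=\begin{pmatrix}k&L&L\\0&k&L\\0&0&k\end{pmatrix}\subset M_3(L).
\]
Over $K$ this is the gentle algebra with arrows $a,\bar a\colon1\to2$ and $b,\bar b\colon2\to3$ and relations $a\bar b$ and $\bar ab$. Its surface is a torus with one boundary component and two stops. The group $\Gal(L/k)$ fixes the three vertices and exchanges parallel arrows. So it acts trivially on the Grothendieck group, but it acts on the surface by the hyperelliptic involution. By Theorem \ref{Thm:main}, the derived category of $A_L$ determines $L$.
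\end{Ex}

\section{Existence of silting objects}

\begin{Thm}\label{Thm:silting}
Let $\T$ be a form with model $\bX$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\T$ has a silting object.
\item $\bX$ has an invariant non-positive dissection.
\item Either $\Gamma$ does not act freely on $S$, or $\bS/\Gamma$ is not the exceptional torus.
\end{enumerate}
\end{Thm}

\begin{proof}
The equivalence of (ii) and (iii) is Proposition \ref{Prop:dissection}. If $\Delta$ is as in (ii), then $\T\simeq\per\Lambda(\bX,\Delta)$ by Theorem \ref{Thm:main}. This algebra is concentrated in non-positive degrees, which gives (i).

Let $Y$ be a silting object of $\T$. Then $Y_K$ is silting. By Theorem \ref{Thm:JSW}, its indecomposable summands are the $X_\ell$ for a non-positive dissection $\Delta$. The group $G$ permutes these summands, and the arcs $\ell$ are rigid. By (M1), the graded isotopy class of $\Delta$ is invariant. Lemma \ref{Lem:nielsen}(2) now gives (ii).
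\end{proof}

\begin{Ex}
Let $\Lambda$ be the graded real algebra with a copy of $\mathbb C$ at each of two vertices, arrows $a,c\colon1\to2$ of degree zero, and an arrow $b\colon2\to1$ of degree one, subject to
\[
ab=bc=0,\qquad za=az,\quad zc=cz,\quad zb=b\bar z\quad(z\in\mathbb C).
\]
Its Galois surface is a connected double covering of the exceptional torus, with complex conjugation acting as the deck transformation. So $\per\Lambda$ has no silting object. The covering surface is a torus with two boundary components, and $\per(\Lambda\ot_{\mathbb R}\mathbb C)$ has a silting object by Theorem \ref{Thm:JSW}.
\end{Ex}

\end{document}
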